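\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\imath}
\newcommand{\jm}{\jmath}
\newcommand{\ul}{\underline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tD}{\widetilde{D}}

\begin{document}
\title[Quantum Grothendieck rings and skew derivations]
{Quantum Grothendieck rings, skew derivations and dual canonical bases}
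\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hernandez and Oya proved that the quantum Grothendieck ring attached to a twisted
Auslander-Reiten quiver in type $\mathrm{B}_n^{(1)}$ is the quantized coordinate algebra of
type $\mathrm{A}_{2n-1}$, and that the $(q,t)$-characters of simple modules form its dual
canonical basis. We give a short proof, which also covers the simply-laced theorem of
Hernandez and Leclerc. The skew derivations of the coordinate algebra act nilpotently on quantum
minors and on truncated $(q,t)$-characters, and a Laurent polynomial with this property is
determined by its dominant terms. The proof uses no cluster algebra, no property of
Kirillov-Reshetikhin modules and no explicit formula for the inverse quantum Cartan matrix.
The quantum $T$-system of the subcategory is obtained as a consequence.
\end{abstract}
\maketitle
\tableofcontents

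\section{Introduction}

The Grothendieck ring of finite-dimensional modules over a quantum loop algebra has a
non-commutative deformation, the quantum Grothendieck ring. It was constructed geometrically in
simply-laced types \cite{Nak,VV} and algebraically in all types \cite{H04}. A Kazhdan-Lusztig
algorithm turns its standard basis $\{E_t(m)\}$ into a canonical basis $\{L_t(m)\}$. Nakajima
showed in simply-laced types that $L_t(m)$ specializes to the $q$-character of the simple module
$L(m)$, and Hernandez conjectured the same in general.

In type $\mathrm{B}_n^{(1)}$, Oh and Suh \cite{OS} attached a monoidal subcategory
$\cC_{\cQ^\flat}$ to each twisted Auslander-Reiten quiver. The main theorem of Hernandez and
Oya \cite[Theorems 6.3 and 10.1, Corollary 10.2]{HO} states that an explicit isomorphism of
quantum tori induces an isomorphism
\begin{equation}\label{eq:intro}
\cA_{t^{-1}}[N_-^{\mathrm{A}_{2n-1}}]\simeq K_t(\cC_{\cQ^\flat}),
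\end{equation}
which takes the quantum determinantal identities to the quantum $T$-system and the dual
canonical basis to $\{L_t(m)\}$. They deduced from it positivity properties, an isomorphism
between quantum Grothendieck rings of types $\mathrm{A}$ and $\mathrm{B}$, and, using \cite{KO},
Hernandez's conjecture for $\cC_{\cQ^\flat}$.

Their proof, like that of the simply-laced theorem \cite{HL15}, shows that two families of
elements solve the same recursion with the same initial values. On one side it uses the quantum
cluster structure of the coordinate algebra and a particular sequence of mutations \cite{GLS}.
On the other side the quantum $T$-system must be established first, from the description of the
dominant monomials in products of Kirillov-Reshetikhin modules \cite{H06} and the thinness of
these modules \cite{H07}. The two tori are compared through an explicit computation of the
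inverse quantum Cartan matrix. Fujita, Hernandez, Oh and Oya \cite{FHOO} made this method uniform
in the type, by means of the Q-data of \cite{FO} and a general quantum $T$-system. We know of no
earlier proof of \eqref{eq:intro} that avoids the $T$-system.

In this paper we prove the whole statement (Proposition \ref{p:tori}, Theorem \ref{t:main}) by a
uniqueness argument. The coordinate algebra carries the skew derivations $\partial_\jm$ of
Kashiwara and Lusztig. A determinantal identity shows that $\partial_\jm$ sends each variable
$Y_{i,r}$ of the torus to zero or to a single monomial (Proposition \ref{p:der}). Let $\cN$ be the
space of Laurent polynomials that are killed by a power of each $\partial_\jm$. There are three
steps.
\begin{itemize}
\item[(a)] An element of $\cN$ is determined by its dominant terms (Lemma \ref{l:unique}).
\item[(b)] Truncated $(q,t)$-characters lie in $\cN$, by the definition of the quantum
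Grothendieck ring (Lemma \ref{l:char}).
\item[(c)] The quantum minors attached to the quiver lie in $\cN$ for degree reasons, and each has
exactly one dominant term (Lemma \ref{l:minor}).
\end{itemize}
Hence these minors are truncated $(q,t)$-characters, and the theorem follows. The same proof
applies in simply-laced types, so the comparison between types $\mathrm{A}$ and $\mathrm{B}$
does not depend on \cite{HL15}.

The results that we quote for the main theorem are Theorems \ref{t:word}, \ref{t:K} and
\ref{t:A}. They provide a reduced word, the bases of the two algebras, and the basic relations
between quantum minors. All three precede \cite{HO}, and none of them compares the two algebras.

Several of the ideas have antecedents. The formula for $\partial_\jm$ is a truncated form of the
screening operators of \cite{FR}, whose $t$-analogues are in \cite{H04}. Step (a) is modelled on
the fact that dominant monomials determine an element of their common kernel \cite{FM}. The
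relation between lattice screening operators and quantum Serre relations goes back to Feigin
(see \cite{Pug}), and Frenkel and Hernandez \cite{FH} recently proved Serre relations for the
screening operators of $q$-characters in simply-laced types. The closest argument we know is due
to Zeitlin \cite{Zei}. At $t=1$ he realizes the screening operators by root subgroups of a
simply-laced group, and recognizes certain minors as fundamental $q$-characters from their
unique dominant monomial. Other formulas for $q$-characters as generalized minors, also at $t=1$,
are given in \cite{FL,Bi}. What we add is the identification of the $t$-deformed operators with
the $\partial_\jm$, and the use of local nilpotence in place of the kernel, which makes the
argument compatible with truncation. The passage from minors to canonical bases, and the
corollaries, follow \cite{HL15,HO}.

Section \ref{s:cat} numbers the variables along a word. Sections \ref{s:K} and \ref{s:A} present
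the two algebras. Section \ref{s:der} identifies their tori and computes the skew derivations.
The main theorem is proved in section \ref{s:main}, and its consequences are drawn in section
\ref{s:cor}.

\subsection*{Conventions}
We write $[z^u]f$ for the coefficient of $z^u$ in $f$, and $\im\sim\jm$ for adjacency in a Dynkin
diagram. The symbol $x\doteq y$ means that $x$ and $y$ agree up to a power of $t^{1/2}$ (or of
$v^{1/2}$). We often use that $x\doteq y$ implies $x=y$ when both are bar-invariant.

\section{The monoidal subcategories and their reduced words}\label{s:cat}

In this section, we describe the subcategories and express the monomials $A_{i,r}$ in terms of a
word. This is the only place where the types are treated separately.

\subsection{Monomials}
Let $\mathfrak{g}$ be a simple Lie algebra which is simply-laced or of type $\mathrm{B}_n$
($n\geq2$), with Cartan matrix $(c_{ij})_{i,j\in I}$. In the simply-laced case put $d_i=1$. In
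type $\mathrm{B}_n$ we have $c_{n,n-1}=-2$, and we put $d_n=1$ and $d_i=2$ for $i<n$. The quantum
Cartan matrix $C(z)$ has entries $C_{ii}(z)=z^{d_i}+z^{-d_i}$ and
$C_{ij}(z)=(z^{c_{ij}}-z^{-c_{ij}})/(z-z^{-1})$ for $i\neq j$.

A \emph{monomial} is a Laurent monomial in commuting variables $Y_{i,r}$ ($i\in I$, $r\in\Z$).
It is \emph{dominant} if it has no negative exponent. Put
\begin{equation}\label{eq:Adef}
A_{i,r}=\prod_{j\in I,\ u\in\Z}Y_{j,r+u}^{[z^u]C_{ji}(z)},
\end{equation}
and write $m'\leq m$ if $m'/m$ is a product of factors $A_{i,r}^{-1}$. This is a partial order.
A dominant monomial $m$ labels a simple module $L(m)$ over the quantum loop algebra of
$\mathfrak{g}$, and $m$ is the highest monomial of its $q$-character $\chi_q(L(m))$ \cite{FR,FM}.

\subsection{The subcategories}
We define a simply-laced Lie algebra $\mathsf{g}$ with index set $J$, a map $J\to I$,
$\im\mapsto\bar\im$, and integers $\xi^\pm_\im$ $(\im\in J)$. Recall that a height function of a
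Dynkin quiver is an integer-valued function on the vertices which increases by $1$ along each
arrow.

If $\mathfrak{g}$ is simply-laced, let $\xi$ be a height function of a Dynkin quiver $\cQ$ of the
same type. Put $\mathsf{g}=\mathfrak{g}$, $\bar\im=\im$, $\xi^+_\im=\xi(\im)$ and
$\xi^-_\im=\xi(\im^*)-h$. Here $h$ is the Coxeter number and $*$ is the diagram involution induced
by the longest element of the Weyl group.

If $\mathfrak{g}$ is of type $\mathrm{B}_n$, let $\xi$ be a height function of a Dynkin quiver
$\cQ$ of type $\mathrm{A}_{2n-2}$, and let $\flat\in\{>,<\}$. Take $\mathsf{g}$ of type
$\mathrm{A}_{2n-1}$, put $\bar\im=\min(\im,2n-\im)$, and set
\[
\xi^+_\im=\begin{cases}
2\xi(\im)&\text{if }\im<n,\\
\xi(n-1)+\xi(n)&\text{if $\im=n$ and $\flat$ is $<$},\\
\xi(n-1)+\xi(n)+2&\text{if $\im=n$ and $\flat$ is $>$},\\
2\xi(\im-1)&\text{if }\im>n,
\end{cases}
\qquad \xi^-_\im=\xi^+_{2n-\im}-(4n-2).
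\]

In both cases, \emph{row} $\im$ is the set
$R_\im=\{(\bar\im,r)\mid r\equiv\xi^+_\im \bmod 2d_{\bar\im}\}$. The rows are disjoint, and
adjacent rows have no value of $r$ in common. Put
\[
\widehat I=\bigsqcup_{\im\in J}R_\im,\qquad
\Gamma=\bigsqcup_{\im\in J}\{(\bar\im,r)\in R_\im\mid \xi^-_\im<r\leq\xi^+_\im\}.
\]
In the simply-laced case $\Gamma$ is the vertex set of the Auslander-Reiten quiver of $\cQ$ (see
\cite{FO}). In type $\mathrm{B}_n$ it is the vertex set of the twisted Auslander-Reiten quiver,
denoted by $\overline{I}_\xi^{\mathrm{tw},\flat}$ in \cite{HO}. Indeed, the rows $\im\neq n$ of
$\Gamma$ are those of the Auslander-Reiten quiver of $\cQ$ with $r$ doubled. Row $n$ consists of
the midpoints of the $2n-2$ arrows between the two middle rows, and of one more vertex at the end
prescribed by $\flat$.

Let $\mathbb{B}$ be the set of dominant monomials in the $Y_{i,r}$ with $(i,r)\in\Gamma$. Let
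$\cC_\Gamma$ be the category of finite-dimensional modules whose composition factors are among
the $L(m)$, $m\in\mathbb{B}$. This is the category $\cC_\cQ$, respectively $\cC_{\cQ^\flat}$, of
\cite{HO}.

From now on, the roots $\alpha_\im$, the fundamental weights $\varpi_\im$, their sum $\rho$ and
the Weyl group $W$ are those of $\mathsf{g}$, and $(\alpha_\im,\alpha_\im)=2$.

\begin{theorem}[{\cite{Bed,OS}; see also \cite{FO}}]\label{t:word}
List the elements $(i,r)$ of $\Gamma$ by weakly decreasing $r$. Then their rows
$(\im_1,\dots,\im_\ell)$ form a reduced word of the longest element of $W$.
\end{theorem}

Fix such a list, and put $w_k=s_{\im_1}\cdots s_{\im_k}$ for $0\leq k\leq\ell$ (so $w_0$ denotes
the identity). The positive roots are
\[
\beta_k=w_{k-1}\alpha_{\im_k}=w_{k-1}\varpi_{\im_k}-w_k\varpi_{\im_k}\qquad(1\leq k\leq\ell).
\]
We extend the list to a numbering of $\widehat I$ by $\Z$. The points of the rows $R_\im$ with
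$r>\xi^+_\im$ receive the numbers $k\leq0$, and those with $r\leq\xi^-_\im$ the numbers $k>\ell$,
in each case so that $r$ weakly decreases with $k$. If the $k$-th point is $(i,r)$, we write
$\im_k$ for its row, $k^-$ for the number of $(i,r+2d_i)$, and
\[
Y_k=Y_{i,r},\qquad A_k=A_{i,r+d_i}.
\]
The exponent of $Y_k$ in a monomial $m$ is denoted by $u_k(m)$.

\begin{lemma}\label{l:word}
For $k\in\Z$, the index $k^-$ is the largest index less than $k$ in row $\im_k$, and
\begin{equation}\label{eq:A}
A_k=Y_{k^-}Y_k\prod_{k^-<p<k,\ \im_p\sim\im_k}Y_p^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(i,r)\in R_\im$. By \eqref{eq:Adef}, $A_{i,r+d_i}$ is $Y_{i,r}Y_{i,r+2d_i}$ divided by the
variables of the rows adjacent to $\im$ whose parameter lies between $r$ and $r+2d_i$. In type
$\mathrm{B}_n$, with $Y_{0,r}=1$, this denominator is
\[
Y_{i-1,r+2}Y_{i+1,r+2}\ \ (i\leq n-2),\qquad Y_{n-2,r+2}Y_{n,r+1}Y_{n,r+3}\ \ (i=n-1),\qquad
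Y_{n-1,r+1}\ \ (i=n).
\]
So it suffices to see that the union of two adjacent rows $R_\im$, $R_\jm$ is numbered by
decreasing $r$. The definitions give $\xi^\pm_\jm<\xi^\pm_\im+2d_{\bar\im}$. Hence, if a point of
$R_\im$ has parameter $r>\xi^\pm_\im$, then a point of $R_\jm$ with parameter $r'>r$ satisfies
$r'>\xi^\pm_\jm$. Thus the point with the larger parameter never lies in a later one of the three
parts of the numbering.
\end{proof}

\section{Quantum tori and quantum Grothendieck rings}\label{s:K}

In this section, we recall the constructions of \cite{H04} and write the commutation relations in
terms of roots. As in \cite{FHOO}, we keep only the variables indexed by $\widehat I$. By the
uniqueness in Theorem \ref{t:K}, this does not change the elements defined there.

\subsection{Quantum tori}
The matrix $G(z)=\operatorname{diag}(z^{d_i}-z^{-d_i})\,C(z)^{-1}$ is symmetric, because
$\operatorname{diag}(z^{d_i}-z^{-d_i})\,C(z)$ is. Expand its entries in $\Z((z^{-1}))$, and define
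biadditive forms on the group of monomials by
\[
g(Y_{i,r},Y_{j,r'})=[z^{r'-r}]G_{ij}(z),\qquad \gamma(m,m')=g(m,m')-g(m',m).
\]
The quantum torus $\cY_t$ has a $\Z[t^{\pm1/2}]$-basis $\{\ul m\}$ indexed by the monomials, with
$\ul m\cdot\ul{m'}=t^{\gamma(m,m')/2}\,\ul{mm'}$. Its \emph{bar involution} is the ring
anti-involution that inverts $t^{1/2}$ and fixes each $\ul m$. We write $Y_k$ also for $\ul{Y_k}$.

The following formulas are known (see \cite{H04} for the first, and \cite{HL15,FO} for the
second). Lemma \ref{l:word} gives a direct proof.

\begin{lemma}\label{l:gamma}
We have
\begin{align}
\gamma(Y_k,A_l)&=2(\delta_{k,l}-\delta_{k,l^-})&&(k,l\in\Z),\label{eq:YA}\\
\gamma(Y_k,Y_l)&=(\beta_k,\beta_l)&&(1\leq k<l\leq\ell).\label{eq:YY}
\end{align}
\end{lemma}

\begin{proof}
Since $C(z)=C(z^{-1})$ and $G$ is symmetric, $g(Y_{i,r},A_{j,r'})$ and $g(A_{j,r'},Y_{i,r})$ are
the coefficients of $z^{r'-r}$ and $z^{r-r'}$ in $(GC)_{ij}=\delta_{ij}(z^{d_i}-z^{-d_i})$. Thus
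\[
g(Y_k,A_l)=-g(A_l,Y_k)=\delta_{k,l}-\delta_{k,l^-},
\]
which gives \eqref{eq:YA}. Fix $k\in[1,\ell]$. The integers $g_l=g(Y_k,Y_l)$ vanish for $l\ll0$,
so we may put $\mu_l=\sum_{p\leq l}g_p\alpha_{\im_p}$. Summing the last formula over
$l,l^-,l^{--},\dots$ and using \eqref{eq:A}, we get
\[
g_l=\delta_{k,l}-(\mu_{l-1},\alpha_{\im_l}),\qquad\text{that is,}\qquad
\mu_l=s_{\im_l}\mu_{l-1}+\delta_{k,l}\alpha_{\im_k}.
\]
Hence $\mu_l=0$ for $l<k$, and $\mu_l=-w_l^{-1}\beta_k$ for $k\leq l\leq\ell$. So $g_l=0$ for
$l<k$, and $g_l=(\beta_k,\beta_l)$ for $k<l\leq\ell$. This gives \eqref{eq:YY}.
\end{proof}

\subsection{Quantum Grothendieck rings}
Put
\[
Z_k=Y_k+\ul{Y_kA_k^{-1}}=Y_k\bigl(1+t\,\ul{A_k^{-1}}\bigr).
\]
For $i\in I$, let $\cK_{i,t}$ be the $\Z[t^{\pm1/2}]$-subalgebra of $\cY_t$ generated by the $Z_k$
with $\bar\im_k=i$ and the $Y_k^{\pm1}$ with $\bar\im_k\neq i$. The \emph{quantum Grothendieck
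ring} is $\cK_t=\bigcap_{i\in I}\cK_{i,t}$.

\begin{theorem}[{\cite[sections 3, 5, 6]{H04}, \cite[subsection 7.3]{H05}}]\label{t:K}
Let $m$ range over the dominant monomials.
\begin{itemize}
\item[(K1)] There is a unique $F_t(m)\in\cK_t$ whose only dominant term is $\ul m$. All its
monomials are $\leq m$. The $F_t(m)$ form a basis of $\cK_t$. Only finitely many dominant
monomials are $\leq m$.
\item[(K2)] The $F_t(Y_{i,r})$ with the same $r$ commute. Let $E_t(m)$ be the product of the
$F_t(Y_{i,r})$ over the factors $Y_{i,r}$ of $m$, with $r$ increasing from left to right, scaled
by a power of $t^{1/2}$ so that $\ul m$ has coefficient $1$. There is a unique bar-invariant
element
\[
L_t(m)\in E_t(m)+\sum_{m'<m}t^{-1}\Z[t^{-1}]\,E_t(m').
\]
\end{itemize}
\end{theorem}

The quantum Grothendieck ring of $\cC_\Gamma$ is
$\cK_{t,\Gamma}=\bigoplus_{m\in\mathbb{B}}\Z[t^{\pm1/2}]F_t(m)$.

\subsection{Truncation}
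Let $\cY_{t,\Gamma}$ be the $\Z[t^{\pm1/2}]$-subalgebra generated by
$Y_1^{\pm1},\dots,Y_\ell^{\pm1}$. The \emph{truncation} $x\mapsto x^T$ is the linear projection
$\cY_t\to\cY_{t,\Gamma}$ that discards the monomials involving any other variable. It commutes
with the bar involution. Let $\cB$ be the subalgebra spanned by the $\ul{m'}$ such that $m'\leq m$
for some monomial $m$ of $\cY_{t,\Gamma}$. The next argument is that of \cite[section 6]{HL10}.

\begin{lemma}\label{l:trunc}
\textup{(1)} Truncation is an algebra homomorphism on $\cB$. If a monomial of $\cB$ is discarded,
then it is not dominant, and all smaller monomials are discarded too.

\textup{(2)} $\cK_{t,\Gamma}$ is a subalgebra of $\cB$ on which truncation is injective. It has the
bases $\{E_t(m)\}_{m\in\mathbb{B}}$ and $\{L_t(m)\}_{m\in\mathbb{B}}$.
\end{lemma}

\begin{proof}
Let $m'=mA_{l_1}^{-1}\cdots A_{l_e}^{-1}$, where $m$ is a monomial of $\cY_{t,\Gamma}$. If every
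$l\in\{l_1,\dots,l_e\}$ satisfies $1\leq l^-<l\leq\ell$, then $m'$ is kept, by \eqref{eq:A}.
Otherwise the largest $l$ or the smallest $l^-$ lies outside $[1,\ell]$, and by \eqref{eq:A} the
variable with this index has a negative exponent in $m'$. This proves (1).

By (K1), each $x\in\cK_t$ equals $\sum_m x_mF_t(m)$, where $x_m$ is the coefficient in $x$ of the
dominant monomial $\ul m$. So (1) shows that $\cK_{t,\Gamma}=\cK_t\cap\cB$ and that truncation is
injective on this algebra. For $m\in\mathbb{B}$, the elements $E_t(m)$ and $L_t(m)$ lie in
$\cK_t\cap\cB$ and are unitriangular with respect to the $F_t(m)$. They form bases by the
finiteness in (K1).
\end{proof}

\section{Quantized coordinate algebras}\label{s:A}

In this section, we recall quantum minors and skew derivations, with the normalizations used in
\cite{HO}.

\subsection{Quantum minors}
Let $\Bbbk=\mathbb{Q}(v^{1/2})$. Let $\cU^-$ be the negative half of the quantized enveloping
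algebra of $\mathsf{g}$ over $\Bbbk$, graded by $|f_\jm|=\alpha_\jm$. It is an Ore domain, and
$\cF$ denotes its skew field of fractions. The linear maps ${}_\jm e'$ and Lusztig's symmetric form
are determined by ${}_\jm e'(f_\im)=\delta_{\im\jm}$, $(1,1)_L=1$ and
\[
{}_\jm e'(xy)=v^{-(\alpha_\jm,|y|)}\,{}_\jm e'(x)\,y+x\;{}_\jm e'(y),\qquad
(xf_\jm,y)_L=(1-v^2)^{-1}(x,{}_\jm e'(y))_L.
\]
The \emph{quantized coordinate algebra} $\cA_v[N_-]\subset\cU^-$ is the $\Z[v^{\pm1/2}]$-lattice
dual to the subalgebra generated by the divided powers of the $f_\jm$. The \emph{bar involution}
of $\cU^-$ and of $\cF$ is the ring anti-involution with $v^{1/2}\mapsto v^{-1/2}$ and
$f_\jm\mapsto-f_\jm$ (it is $\sigma'$ in \cite{HO}).

Let $\varpi$ be a fundamental weight. The simple module $V(\varpi)$ has extremal vectors
$u_{w\varpi}$ $(w\in W)$, obtained from the highest weight vector by divided powers of the $f_\jm$,
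and a contravariant form with $(u_\varpi,u_\varpi)=1$. For a vector $y$ of weight $w\varpi+\beta$,
define $\tD_{w\varpi,y}\in\cU^-$, of degree $\beta$, by
\[
(\tD_{w\varpi,y},x)_L=v^{-\nu(\beta)}(u_{w\varpi},xy)\quad(x\in\cU^-),\qquad
\nu(\beta)=\tfrac14(\beta,\beta)+\tfrac12(\beta,\rho).
\]
For $y=u_{w'\varpi}$ this is the \emph{normalized unipotent quantum minor}
$\tD_{w\varpi,w'\varpi}$. We abbreviate
\[
D_\jm(k,p)=\tD_{w_k\varpi_\jm,\,w_p\varpi_\jm}\quad(0\leq p\leq k\leq\ell),\qquad
X_k=D_{\im_k}(k,0),\qquad F^*_k=D_{\im_k}(k,k-1).
\]
Note that $D_\jm(k,k)=1$.

\begin{theorem}\label{t:A}
The minors $\tD_{w\varpi,w'\varpi}$ are bar-invariant, and the following hold.
\begin{itemize}
\item[(A1)] \textup{(\cite[section 10]{BZ}, \cite[section 6]{Kim}, \cite[section 11]{GLS})}
The ordered monomials in $X_1,\dots,X_\ell$ are linearly independent, and for
$0\leq k\leq l\leq\ell$,
\[
D_\im(k,0)D_\jm(l,0)=v^{(\varpi_\im-w_k\varpi_\im,\ \varpi_\jm+w_l\varpi_\jm)}D_\jm(l,0)D_\im(k,0).
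\]
\item[(A2)] \textup{(\cite[Propositions 3.2 and 5.4, Lemmas 3.5 and 3.6]{GLS})}
Let $s=s_\jm$ and $\varpi=\varpi_\jm$, and let $w,w'\in W$ satisfy $ws>w$ and $w's>w'$. There are
$a,b\in\frac12\Z$ such that
\[
\tD_{w\varpi,w'\varpi}\,\tD_{ws\varpi,w's\varpi}
=v^a\,\tD_{ws\varpi,w'\varpi}\,\tD_{w\varpi,w's\varpi}
+v^b\prod_{\im\sim\jm}\tD_{w\varpi_\im,w'\varpi_\im}.
\]
In each product on the right, the factors commute up to powers of $v$.
\item[(A3)] \textup{(\cite[Chapters 40, 41]{Lus93}, \cite[section 7]{GLS},
\cite[Theorem 4.29]{Kim})} The elements
\[
F^*(\bm c)=v^{-\sum_{k<l}c_kc_l(\beta_k,\beta_l)/2}\,(F^*_\ell)^{c_\ell}\cdots(F^*_1)^{c_1}
\qquad(\bm c\in\Z_{\geq0}^\ell)
\]
form a $\Z[v^{\pm1/2}]$-basis of $\cA_v[N_-]$, the normalized dual PBW basis. The element
$G^*(\bm c)$ of the normalized dual canonical basis with Lusztig parameter $\bm c$ is the unique
bar-invariant element of $F^*(\bm c)+\sum_{\bm c'}v\Z[v]F^*(\bm c')$.
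\end{itemize}
\end{theorem}

We shall not need the values of $a$ and $b$. By the bar involution, (A2) is equivalent to the same
statement with the two factors on the left exchanged. For $1\leq p<k\leq\ell$ with
$\im_p=\im_k=\jm$, the choice $(w,w')=(w_{k-1},w_{p-1})$ gives the \emph{quantum determinantal
identities} of our reduced word:
\begin{equation}\label{eq:det}
D_\jm(k-1,p-1)\,D_\jm(k,p)=v^aD_\jm(k,p-1)\,D_\jm(k-1,p)+v^b\prod_{\im\sim\jm}D_\im(k-1,p-1).
\end{equation}

\subsection{Skew derivations}
For homogeneous $x\in\cU^-$, put
\[
\kappa_\jm(x)=v^{(\alpha_\jm,|x|)/2}x,\qquad
\partial_\jm(x)=(1-v^2)^{-1}\,{}_\jm e'(\kappa_\jm(x)).
\]
Since $\nu(\beta)-\nu(\beta-\alpha_\jm)=(\alpha_\jm,\beta)/2$, the definitions give
\begin{align}
\partial_\jm(xy)&=\partial_\jm(x)\,\kappa_\jm^{-1}(y)+\kappa_\jm(x)\,\partial_\jm(y),
\label{eq:leib}\\
\partial_\jm\tD_{w\varpi,y}&=\tD_{w\varpi,f_\jm y}.\label{eq:f}
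\end{align}
The automorphism $\kappa_\jm$ extends to $\cF$, and $\partial_\jm$ has a unique extension
satisfying \eqref{eq:leib}. Indeed, the ring homomorphism
$x\mapsto\left(\begin{smallmatrix}\kappa_\jm x&\partial_\jm x\\0&\kappa_\jm^{-1}x\end{smallmatrix}\right)$
takes non-zero elements of $\cU^-$ to invertible matrices over $\cF$.

Moreover, \emph{$\partial_\jm$ commutes with the bar involution}. Its conjugate also satisfies
\eqref{eq:leib}, and both maps send the bar-invariant generator $(v^{-1}-v)f_\im$ to
$\delta_{\im\jm}$.

\section{Skew derivations on the quantum torus}\label{s:der}

In this section, we identify the two quantum tori and compute $\partial_\jm Y_k$.

\subsection{The identification of the tori}
By (A1), the $X_k^{\pm1}$ generate a quantum torus $\cT\subset\cF$ over $\Z[v^{\pm1/2}]$. This is
the torus $\cT_{\cQ^\flat}$ of \cite{HO}. Put
\[
m_\jm(k,p)=\prod_{p<l\leq k,\ \im_l=\jm}Y_l\qquad(0\leq p\leq k\leq\ell).
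\]
These are the highest monomials of the Kirillov-Reshetikhin modules in $\cC_\Gamma$.

\begin{proposition}\label{p:tori}
There is a ring isomorphism $\Phi^T\colon\cT\to\cY_{t,\Gamma}$ with $v^{1/2}\mapsto t^{-1/2}$ and
$X_k\mapsto\ul{m_{\im_k}(k,0)}$. It commutes with the bar involutions.
\end{proposition}

\begin{proof}
Let $y_k\doteq D_{\im_k}(k,0)D_{\im_k}(k-1,0)^{-1}$ be bar-invariant. The denominator is $X_{k^-}$
or $1$, so the $y_k$ arise from the $X_k$ by a unitriangular monomial change of generators. For
$k<l$, apply (A1) to the four pairs in $\{k-1,k\}\times\{l-1,l\}$. We get $y_ky_l=v^ey_ly_k$ with
\[
e=(w_{k-1}\varpi_{\im_k}-w_k\varpi_{\im_k},\ w_l\varpi_{\im_l}-w_{l-1}\varpi_{\im_l})
=-(\beta_k,\beta_l).
\]
By \eqref{eq:YY}, $y_k\mapsto Y_k$ and $v^{1/2}\mapsto t^{-1/2}$ define an isomorphism compatible
with the bar involutions. The image of $X_k$ is bar-invariant and $\doteq\ul{m_{\im_k}(k,0)}$.
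\end{proof}

From now on we identify $\cT$ with $\cY_{t,\Gamma}$, so that $v=t^{-1}$, $|Y_k|=\beta_k$ and
$D_\jm(k,0)=\ul{m_\jm(k,0)}$. For $0\leq k\leq\ell$, let $T_k\subset\cF$ be the
$\Bbbk$-subalgebra generated by $Y_1^{\pm1},\dots,Y_k^{\pm1}$.

\subsection{The skew derivations as screening operators}
For $1\leq k\leq\ell$, define the monomial
\[
S_k=\prod_{1\leq p<k}Y_p^{-(\alpha_{\im_p},\alpha_{\im_k})}.
\]

\begin{proposition}\label{p:der}
For $1\leq k\leq\ell$ and $\jm\in J$, we have
\[
\partial_\jm Y_k=\delta_{\jm,\im_k}\,\ul{S_k}.
\]
In particular, each $T_k$ is stable under all the $\partial_\jm$.
\end{proposition}

\begin{proof}
We argue by induction on $k$, so that $T_{k-1}$ is stable. Put $X=D_{\im_k}(k,0)$ and
$X'=D_{\im_k}(k-1,0)$. If $\jm\neq\im_k$, then $\partial_\jm$ kills $X$ and $X'$ by \eqref{eq:f},
and hence it kills $Y_k$.

Let $\jm=\im_k$ and $\partial=\partial_\jm$. By \eqref{eq:f}, the identity (A2) for $w=w_{k-1}$ and
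$w'=1$ is the Wronskian relation
\[
X'\,\partial X=v^aX\,\partial X'+v^{b'}\ul P,\qquad P=\prod_{\im\sim\jm}m_\im(k-1,0).
\]
On the other hand, \eqref{eq:leib} applied to $X\doteq Y_kX'$ gives
$X'\,\partial X=v^cX'(\partial Y_k)X'+v^{c'}X\,\partial X'$. By (A2) there is a bar-invariant
element $Q\doteq X\,\partial X'$. So for some $a_1,a_2,a_3\in\frac12\Z$,
\[
X'(\partial Y_k)X'=(v^{a_1}-v^{a_2})\,Q+v^{a_3}\ul P.
\]
The left side is bar-invariant. As $Q\in Y_kT_{k-1}$ and $\ul P\in T_{k-1}$, each of the two terms
on the right is bar-invariant. Hence $a_3=0$. A non-zero difference of two powers of $v^{1/2}$ is
never bar-invariant, so the first term vanishes. Thus
$\partial Y_k=X'^{-1}\,\ul P\,X'^{-1}=\ul{S_k}$.
\end{proof}

\section{The isomorphism $\Phi$}\label{s:main}

In this section, we carry out steps (a)--(c) of the introduction and prove the main theorem. Put
\[
\cN_\jm=\{x\in T_\ell\mid\partial_\jm^Nx=0\text{ for some }N\},\qquad
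\cN=\bigcap_{\jm\in J}\cN_\jm.
\]
The operator $\partial_\jm$ is homogeneous, so by \eqref{eq:leib} each $\cN_\jm$ is a graded
subalgebra of $T_\ell$.

\subsection{Three lemmas}

\begin{lemma}\label{l:unique}
Every non-zero element of $\cN$ contains a dominant monomial.
\end{lemma}

\begin{proof}
We prove this for $x\in\cN\cap T_k$ by induction on $k$, the case $k=0$ being clear. Write
$x=\sum_{e=a}^bx_eY_k^e$ with $x_e\in T_{k-1}$ and $x_a,x_b\neq0$. For $y\in T_{k-1}$,
Proposition \ref{p:der} gives
\[
\partial_\jm(yY_k^e)=v^{-e(\alpha_\jm,\beta_k)/2}\,\partial_\jm(y)\,Y_k^e
+\delta_{\jm,\im_k}\,\lambda_e\,\kappa_\jm(y)\,\ul{S_k}\,Y_k^{e-1},
\]
where $\lambda_e\in\Z[v^{\pm1/2}]$ takes the value $e$ at $v^{1/2}=1$. Note that
$\ul{S_k}\in T_{k-1}$.

If $a<0$, the coefficient of $Y_k^{a-N}$ in $\partial_{\im_k}^Nx$ is therefore non-zero for every
$N$, a contradiction. So $b\geq a\geq0$. For every $\jm$, the coefficient of $Y_k^b$ in
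$\partial_\jm^Nx$ is $\doteq\partial_\jm^Nx_b$. So $x_b\in\cN$, and by induction $x_b$ contains a
dominant monomial $m$. Then $x$ contains the dominant monomial $mY_k^b$.
\end{proof}

\begin{lemma}\label{l:char}
For every $m\in\mathbb{B}$, we have $F_t(m)^T\in\cN$.
\end{lemma}

\begin{proof}
Fix $\jm\in J$. Call \emph{generators} the $Z_l$ with $\im_l=\jm$ and the $Y_l^{\pm1}$ with
$\im_l\neq\jm$.

We first show that a generator with $1\leq l\leq\ell$ has its truncation in $\cN_\jm$. The
generators $Y_l^{\pm1}$ are killed by $\partial_\jm$. Let $\im_l=\jm$. If $l^-\leq0$, then
$Z_l^T=Y_l$ and $S_l$ involves no variable of row $\jm$, so $\partial_\jm^2Z_l^T=0$. If $l^-\geq1$,
then $Z_l^T=Z_l$. By \eqref{eq:A}, $Y_lA_l^{-1}=Y_{l^-}^{-1}M$, where $M$ involves no variable of
row $\jm$, and $S_l=S_{l^-}Y_{l^-}^{-2}M$. Hence
$\partial_\jm\ul{Y_lA_l^{-1}}\doteq-\ul{S_l}$. Both sides are bar-invariant, so they are equal and
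$\partial_\jm Z_l=0$.

Next, the algebra generated by all the generators contains $\cK_{\bar\jm,t}$, because distinct
rows with the same image in $I$ are not adjacent. It is spanned by the ordered products
\[
Z(m')=\prod_{\im_l\neq\jm}Y_l^{u_l(m')}\prod_{\im_l=\jm}Z_l^{u_l(m')},
\]
where $m'$ has no negative exponent in row $\jm$ (cf.\ \cite[section 4]{H04}). Indeed, by
\eqref{eq:YA} a generator $Y_k^{\pm1}$ commutes with every generator up to a power of $t$. For
$k<l$ in row $\jm$, the same formula shows that $\gamma$ takes the value $\gamma(Y_k,Y_l)$ on every
pair formed by a monomial of $Z_k$ and a monomial of $Z_l$, except on $(Y_k,Y_lA_l^{-1})$ when
$k=l^-$. So $Z_kZ_l-t^{\gamma(Y_k,Y_l)}Z_lZ_k$ is a multiple of a monomial with no variable of row
$\jm$. Any product of generators can thus be reordered modulo products with fewer factors $Z_l$.

Now write $F_t(m)=\sum c_{m'}Z(m')$ with non-zero coefficients $c_{m'}$. The highest monomial of
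$Z(m')$ is $m'$, so a maximal $m'$ in this sum occurs in $F_t(m)$. By (K1), all the $m'$ are
therefore $\leq m$, and Lemma \ref{l:trunc} (1) applies. If $m'$ is discarded by truncation, then
$Z(m')^T=0$. Otherwise $Z(m')$ is a product of generators with $1\leq l\leq\ell$. These lie in
$\cB$, so $Z(m')^T$ is the product of their truncations and belongs to $\cN_\jm$.
\end{proof}

The last lemma is an analogue for minors of the right-negativity arguments of \cite{FM,H06}.

\begin{lemma}\label{l:minor}
Each minor $D_\jm(k,p)$ lies in $\cN$, and its only dominant term is $\ul{m_\jm(k,p)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $D_\jm(k,p)$ is obtained, up to a scalar, by applying skew derivations to
$D_\jm(k,0)$. So it lies in $T_\ell$ by Proposition \ref{p:der}. It lies in $\cN$ because each
$\partial_\im$ preserves $\cU^-$ and lowers the degree.

For $0\neq x\in T_\ell$, let $\operatorname{in}_p(x)$ be the sum of the terms of $x$ whose exponent
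vector $(u_1,\dots,u_p)$ is lexicographically largest. This operation is multiplicative and
commutes with the bar involution. If $\operatorname{in}_{p-1}(x)$ is a single term, then it equals
$\operatorname{in}_p(x)$. We claim that
\begin{equation}\label{eq:in}
\operatorname{in}_pD_\jm(k,p)=\ul{m_\jm(k,p)}.
\end{equation}
This suffices: the exponent vector of $m_\jm(k,p)$ is zero, so that of any other term is
lexicographically negative and has a negative entry.

We use induction on $k+p$. The cases $p=0$ and $p=k$ are clear, so let $0<p<k$. If $\im_k\neq\jm$
(resp.\ $\im_p\neq\jm$), then lowering $k$ (resp.\ $p$) by one changes neither the minor nor the
monomial. If $\im_p=\im_k=\jm$, apply $\operatorname{in}_p$ to \eqref{eq:det}. By induction, the
largest exponent vectors of the two products on the right are $(0,\dots,0,1)$ and $(0,\dots,0)$.
Only the first product contributes, and we obtain
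\[
\ul{m_\jm(k-1,p-1)}\cdot\operatorname{in}_pD_\jm(k,p)\doteq
\ul{m_\jm(k,p-1)}\cdot\ul{m_\jm(k-1,p)}.
\]
So \eqref{eq:in} holds up to a power of $v^{1/2}$, and both of its sides are bar-invariant.
\end{proof}

\subsection{The main theorem}
For $\bm c\in\Z_{\geq0}^\ell$, put $m(\bm c)=Y_1^{c_1}\cdots Y_\ell^{c_\ell}\in\mathbb{B}$.

\begin{theorem}\label{t:main}
The algebra $\cA_v[N_-]$ is contained in $\cT$, and $\Phi^T$ maps it onto $\cK_{t,\Gamma}^T$.
Hence there is a unique ring isomorphism
\[
\Phi\colon\cA_v[N_-]\to\cK_{t,\Gamma}\qquad\text{with}\qquad\Phi(x)^T=\Phi^T(x).
\]
It satisfies
\[
\Phi(D_\jm(k,p))=F_t(m_\jm(k,p)),\qquad
\Phi(F^*(\bm c))=E_t(m(\bm c)),\qquad
\Phi(G^*(\bm c))=L_t(m(\bm c)),
\]
and it takes the quantum determinantal identities \eqref{eq:det} to the quantum $T$-system.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:char} and \ref{l:minor}, the difference $D_\jm(k,p)-F_t(m_\jm(k,p))^T$ lies in
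$\cN$ and contains no dominant monomial. By Lemma \ref{l:unique},
\[
D_\jm(k,p)=F_t(m_\jm(k,p))^T.
\]
In particular $F^*_k=F_t(Y_k)^T$. The factors in (A3) and in (K2) are taken in the same order. The
normalizing powers also agree, since \eqref{eq:YY} gives
\[
\ul{m(\bm c)}=v^{-\sum_{k<l}c_kc_l(\beta_k,\beta_l)/2}\,Y_\ell^{c_\ell}\cdots Y_1^{c_1}.
\]
As truncation is multiplicative on $\cK_{t,\Gamma}$, we get $F^*(\bm c)=E_t(m(\bm c))^T$. By (A3)
and Lemma \ref{l:trunc} (2), it follows that $\cA_v[N_-]=\cK_{t,\Gamma}^T$ and that $\Phi$ exists.
By (K2), $L_t(m(\bm c))^T$ is a bar-invariant element of
$F^*(\bm c)+\sum_{\bm c'}v\Z[v]F^*(\bm c')$. So it equals $G^*(\bm c)$.

Finally, put $F^{(i)}_{e,r}=F_t(Y_{i,r}Y_{i,r+2d_i}\cdots Y_{i,r+2(e-1)d_i})$. In \eqref{eq:det},
let the $k$-th and $p$-th points be $(i,r)$ and $(i,r+2ed_i)$. For $\im\sim\jm$, the monomial
$m_\im(k-1,p-1)$ is the product of the variables of row $\im$ with parameter between $r$ and
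$r+2ed_i$, by the proof of Lemma \ref{l:word}. Applying the bar involution and $\Phi$ to
\eqref{eq:det}, we find
\[
F^{(i)}_{e,r}\,F^{(i)}_{e,r+2d_i}=t^{a'}F^{(i)}_{e+1,r}\,F^{(i)}_{e-1,r+2d_i}+t^{b'}\Sigma
\]
for some $a',b'\in\frac12\Z$. Here $\Sigma=\prod_{j\sim i}F^{(j)}_{e,r+1}$ in the simply-laced
case. In type $\mathrm{B}_n$, with $F^{(0)}_{e,r}=1$,
\[
\Sigma=\begin{cases}
F^{(i-1)}_{e,r+2}\,F^{(i+1)}_{e,r+2}&\text{if }i\leq n-2,\\[2pt]
F^{(n-2)}_{e,r+2}\,F^{(n)}_{2e,r+1}&\text{if }i=n-1,\\[2pt]
F^{(n-1)}_{\lceil e/2\rceil,r+1}\,F^{(n-1)}_{\lfloor e/2\rfloor,r+3}&\text{if }i=n.
\end{cases}
\]
This is the quantum $T$-system. The exponents $a',b'$ are unique, because the two terms on the
right have different highest monomials.
\end{proof}

\begin{remark}
The proof also shows that $\cA_v[N_-]=\cT\cap\cN$. Indeed, subtracting an integral combination of
the $F_t(m)^T$ from an element of $\cT\cap\cN$ removes all its dominant terms.
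\end{remark}

\begin{example}
In type $\mathrm{B}_2$, take $\xi(1)=0$, $\xi(2)=-1$ and let $\flat$ be $<$. Then
\[
(Y_1,\dots,Y_6)=(Y_{1,0},\,Y_{2,-1},\,Y_{1,-2},\,Y_{2,-3},\,Y_{1,-4},\,Y_{2,-5}),
\]
and the reduced word is $(1,2,3,2,1,2)$. Since $u_{w_5\varpi_2}=f_1f_3f_2u_{\varpi_2}$,
Proposition \ref{p:der} gives
\begin{align*}
F^*_6=\partial_1\partial_3\partial_2\,\ul{Y_2Y_4Y_6}
&=\partial_1\partial_3\bigl(\ul{Y_1Y_4Y_6}+\ul{Y_1Y_2^{-1}Y_3Y_6}
+\ul{Y_1Y_2^{-1}Y_3Y_4^{-1}Y_5}\bigr)\\
&=\partial_1\bigl(\ul{Y_1Y_6}+\ul{Y_1Y_4^{-1}Y_5}\bigr)
=\ul{Y_{2,-5}}+\ul{Y_{2,-3}^{-1}Y_{1,-4}}+\ul{Y_{1,0}^{-1}Y_{2,-1}}.
\end{align*}
This is the $(q,t)$-character of the spin module $L(Y_{2,-5})$ without its last term
$\ul{Y_{2,1}^{-1}}$, which truncation discards.
\end{example}

\section{Consequences of the isomorphism $\Phi$}\label{s:cor}

In this section, we recall how the applications in \cite{HO} follow from Theorem \ref{t:main}.
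The deductions, and the further results that they quote, are those of Hernandez and Oya.

\subsection{Positivity and the Kazhdan-Lusztig algorithm}
For $m\in\mathbb{B}$, write $E_t(m)=\sum_{m'}P_{m,m'}(t)L_t(m')$.

\begin{corollary}\label{c:pos}
The polynomials $P_{m,m'}(t)$, the structure constants of $\cK_{t,\Gamma}$ in the basis
$\{L_t(m)\}$, and the coefficients of the $L_t(m)^T$ all lie in $\Z_{\geq0}[t^{\pm1/2}]$.
\end{corollary}

\begin{proof}
For any reduced word, the $F^*(\bm c)$ expand positively in the dual canonical basis
\cite[Theorem 4.17]{Kat}, \cite[Theorem 3.1]{McN}. That basis has positive structure constants
\cite[Theorem 11.5]{Lus91}. This gives the first two assertions. Every product of the $X_k$ is a
dual canonical basis element up to a power of $v^{1/2}$ \cite[Theorem 6.26]{Kim}. Multiply
$G^*(\bm c)$ by such a product which clears its denominators in $\cT$. Its Laurent coefficients
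then appear, up to powers of $v^{1/2}$, as structure constants.
\end{proof}

Let $\mathfrak{g}$ be of type $\mathrm{B}_n$. Kashiwara and Oh \cite[Corollaries 6.6, 6.7]{KO}
constructed a ring isomorphism $[\mathscr{F}]$ from the specialization of $\cA_v[N_-]$ at
$v^{1/2}=1$ to the Grothendieck ring of $\cC_\Gamma$. It sends $F^*_k$ to $[L(Y_k)]$, and the dual
canonical basis to the classes of simple modules.

\begin{corollary}\label{c:KL}
In type $\mathrm{B}_n$, the isomorphism $\Phi$ specializes to $\chi_q\circ[\mathscr{F}]$. For
$m\in\mathbb{B}$, the element $L_t(m)$ specializes to $\chi_q(L(m))$, and $P_{m,m'}(1)$ is the
multiplicity of $L(m')$ in the standard module labelled by $m$.
\end{corollary}

\begin{proof}
By \cite[Theorem 6.2]{H04}, $E_t(m)$ specializes to the $q$-character of the standard module. In
particular the two ring homomorphisms agree on the generators $F^*_k$. So $L_t(m)$ specializes to
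the $q$-character of a simple module, and its highest monomial is $m$.
\end{proof}

\begin{remark}
In \cite{HO} the terms of the quantum $T$-system are written as $\ul{\chi_q(L(m))}$, where
$m=m_\jm(k,p)$ and the underline is extended linearly. They have the same truncations as our terms
$F_t(m)$. Indeed, non-zero minors belong to the dual canonical basis \cite[section 6]{Kim}, so
$F_t(m)=L_t(m)$. By the two corollaries, the coefficients of $F_t(m)^T$ are positive and specialize
to those of $\chi_q(L(m))$, which are at most $1$ by \cite[Theorem 3.10]{H07}. Being bar-invariant,
they are $0$ or $1$. This change of notation is our only use of thinness.
\end{remark}

\subsection{Types $\mathrm{A}$ and $\mathrm{B}$}

\begin{corollary}
Let $\cQ'$ and $\cQ$ be Dynkin quivers of types $\mathrm{A}_{2n-1}$ and $\mathrm{A}_{2n-2}$, and
let $\flat\in\{>,<\}$. The quantum Grothendieck rings of $\cC_{\cQ'}$ in type
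$\mathrm{A}_{2n-1}^{(1)}$ and of $\cC_{\cQ^\flat}$ in type $\mathrm{B}_n^{(1)}$ are isomorphic as
$\Z[t^{\pm1/2}]$-algebras, by an isomorphism that matches the $(q,t)$-characters of simple modules.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main} to both categories. In both cases $\mathsf{g}$ is of type
$\mathrm{A}_{2n-1}$, and the dual canonical basis does not depend on the reduced word.
\end{proof}

\end{document}
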